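\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Nat}{\mathbb{N}_0}
\newcommand{\TA}{\mathsf{TA}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\Rules}{\mathcal{R}}
\newcommand{\RC}{\mathit{RC}}
\newcommand{\src}{\mathit{from}}
\newcommand{\tgt}{\mathit{to}}
\newcommand{\fflow}{\phi_{\mathit{flow}}}
\newcommand{\fguard}{\phi_{\mathit{guard}}}
\newcommand{\fexit}{\phi_{\mathit{exit}}}
\newcommand{\fjump}{\phi_{\mathit{jump}}}
\newcommand{\freach}{\phi_{\mathit{reach}}}

\begin{document}

\title{A Short Proof that Reachability in Threshold Automata is Existential Presburger}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Threshold automata model fault-tolerant distributed algorithms run by an
arbitrary number of processes. Balasubramanian, Esparza, and Lazi\'c proved
that their reachability relation is definable in existential Presburger
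arithmetic, and deduced that reachability is in NP. We give a short,
self-contained proof. It cuts a path at the first and last occurrence of each
rule, describes all pieces by the same three constraints, and rebuilds a path
from these constraints greedily. It needs no contexts, no steady paths, and no
analysis of cycles, and it directly yields a formula of polynomial size.
\end{abstract}

\section{Introduction}

In many fault-tolerant algorithms a process waits until it has heard from a
given fraction of all processes. Konnov, Veith, and Widder introduced
\emph{threshold automata} to verify such algorithms for all system sizes at
once~\cite{KVW}. The main result of Balasubramanian, Esparza, and
Lazi\'c~\cite[Theorem~5]{BEL} is that the reachability relation of every
threshold automaton is definable in existential Presburger arithmetic. It
underlies their complexity bounds and more recent model checking
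procedures~\cite{EJ}.

The proof in~\cite{BEL} divides a path into \emph{steady} paths, along which
the truth values of the guards (the \emph{context}) stay fixed, and single
steps between them. Each kind of piece has its own formula. A steady path is
described by flow equations and a connectivity condition, as in Esparza's
theorem on communication-free Petri nets~\cite{Esp}: every rule that occurs must
be linked by a chain of rules to a location populated at the \emph{start}. The
hard part is to turn a solution into a path. Firing a rule changes the start,
and so the chains must be repaired. This takes two lemmas, according to whether
or not a cycle is available, each with its own case analysis. The resulting
formula has exponential size. Balasubramanian later obtained polynomial size by
building a further encoding on top of it~\cite{Bal}.

We reprove the theorem, with the polynomial bound, by means of two changes.
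First, we cut a path just before the first and just after the last occurrence
of each rule. All pieces are then of one kind, and a single chain of
inequalities takes care of their guards. Second, we replace the chains by a
local condition on the \emph{end} of a piece: a location that is used and ends
up empty has an exit to a location that is populated later. The end does not
move when a rule is fired, and so there is nothing to repair. The proof of the
theorem quotes no other result; in particular, it does not use the theorems of
Euler, Parikh, or Esparza.

The ingredients have precedents. The flow equations and the plan of composing
boundedly many pieces are taken from~\cite{BEL}. Saving a designated exit of
each vertex for last is the idea behind the BEST theorem on Euler
tours~\cite{AB}, and a similar certificate is used for rotor-router
walks~\cite{FL}. Numerical labels are a standard way to express connectivity in
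Presburger arithmetic~\cite{VSS}. Runs of counter and hybrid automata have been
split at first or last occurrences in~\cite{HKOW,BDGORW}, and our guard
constraint extends the one used for repetitions of a single
rule~\cite{KVW,BEJSV}. Our contribution is the proof obtained by combining them.

\section{Threshold Automata}

We use the model of~\cite{BEL}, written in vector notation.

\subsubsection*{Environments.}
An \emph{environment} $(\Pi,\RC,N)$ consists of a finite set $\Pi$ of
\emph{parameters}, a \emph{resilience condition} $\RC\subseteq\Nat^\Pi$ given
by an integer linear formula, and a linear function $N\colon\RC\to\Nat$, the
number of processes.

\subsubsection*{Threshold automata.}
A \emph{threshold automaton} $\TA=(\Loc,\mathcal{I},\Gamma,\Rules)$ over such
an environment has finite sets $\Loc$ of \emph{locations},
$\mathcal{I}\subseteq\Loc$ of \emph{initial locations}, $\Gamma$ of
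\emph{shared variables}, and $\Rules$ of \emph{rules}. A rule $r$ has a
\emph{source} $r.\src\in\Loc$, a \emph{target} $r.\tgt\in\Loc$, an
\emph{update} $r.u\in\{0,1\}^\Gamma$, and a \emph{guard} $r.\varphi$. The guard
is a conjunction of \emph{rise guards} $z\ge\theta$ and \emph{fall guards}
$z<\theta$, where $z\in\Gamma$ and $\theta$ is an affine function of the
parameters with rational coefficients. Numbers are written in binary.

\subsubsection*{Configurations and transition relation.}
A \emph{configuration} is a vector $\sigma$ of natural numbers indexed by
$\Loc\uplus\Gamma\uplus\Pi$ such that
\[
\phi_{\mathit{conf}}(\sigma)\;\equiv\quad
\RC(\sigma|_\Pi)\;\wedge\;\sum_{\ell\in\Loc}\sigma(\ell)=N(\sigma|_\Pi)
\]
holds. It is \emph{initial} if it vanishes on $\Gamma$ and on
$\Loc\setminus\mathcal{I}$. A location $\ell$ is \emph{populated} in $\sigma$
if $\sigma(\ell)>0$. The \emph{effect} $\Delta_r$ of a rule $r$ is the vector
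equal to $e_{r.\tgt}-e_{r.\src}$ on $\Loc$ (a difference of unit vectors), to
$r.u$ on $\Gamma$, and to $0$ on $\Pi$. A configuration $\sigma$ \emph{enables}
$r$ if $r.\src$ is populated in $\sigma$ and $\sigma\models r.\varphi$. Firing
$r$ then leads to $\sigma+\Delta_r$, which is again a configuration.

For integer vectors with the same index set, write $\alpha\preceq\beta$ if
$\alpha=\beta$ on $\Pi$ and $\alpha\le\beta$ on $\Gamma$. The entries in $\Loc$
play no role here, nor in guards. We have $0\preceq\Delta_r$ for every rule
$r$, and guards are \emph{convex}:
\begin{equation}\label{eq:convex}
\text{if }\alpha\preceq\beta\preceq\gamma\text{ and both }\alpha
\text{ and }\gamma\text{ satisfy }r.\varphi,\text{ then so does }\beta .
\end{equation}
Indeed, $\beta$ inherits the rise guards from $\alpha$ and the fall guards from
$\gamma$.

\subsubsection*{Paths.}
A \emph{path} is a sequence $\sigma_0,r_1,\sigma_1,\dots,r_m,\sigma_m$ in which
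each $\sigma_{k-1}$ is a configuration that enables $r_k$, and
$\sigma_k=\sigma_{k-1}+\Delta_{r_k}$. We then write
$\sigma_0\xrightarrow{*}\sigma_m$. Note that
$\sigma_0\preceq\dots\preceq\sigma_m$. The \emph{count} of the path is the
vector in $\Nat^\Rules$ that records how often each rule occurs in it.

\section{Reachability}

\begin{definition}[(Parameterized) reachability]
Let $\Loc_{=0},\Loc_{>0}\subseteq\Loc$. A \emph{goal} is a configuration in
which all locations of $\Loc_{>0}$ and no location of $\Loc_{=0}$ are
populated. Given $\TA$, its environment, and the two sets, the
\emph{reachability problem} asks if a given initial configuration has a path to
a goal. The \emph{parameterized reachability problem} asks if some initial
configuration has one.
\end{definition}

Fix $\TA$ and its environment. We first construct a formula $\fjump$ whose
solutions can be turned into paths. Then we show that every path consists of a
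few such jumps. All variables range over $\Nat$.

\subsubsection*{The formula $\fjump$.}
The formula describes a path from $\sigma$ to $\sigma'$ by variables
$X=(x_r)_{r\in\Rules}$ and $T=(t_\ell)_{\ell\in\Loc}$. Think of $X$ as the
count, and of $t_\ell$ as the last time at which $\ell$ is populated. A rule
$r$ is \emph{used} if $x_r>0$.

\paragraph{Step 1.} The effects of the rules add up to the total change:
\[
\fflow(\sigma,\sigma',X)\;\equiv\quad
\sigma'=\sigma+\sum_{r\in\Rules}x_r\Delta_r .
\]

\paragraph{Step 2.} The guard of a used rule would hold if the rule came first,
and also if it came last:
\[
\fguard(\sigma,\sigma',X)\;\equiv\quad
\bigwedge_{r\in\Rules}\Bigl(x_r>0\;\Rightarrow\;
(\sigma\models r.\varphi)\wedge(\sigma'-\Delta_r\models r.\varphi)\Bigr).
\]

\paragraph{Step 3.} If the source of a used rule ends up empty, then some used
rule leads from it to a location with a later time:
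\[
\fexit(\sigma',X,T)\;\equiv\;
\bigwedge_{\ell\in\Loc}\Bigl(
\bigl(\sigma'(\ell)=0\wedge\!\!\bigvee_{r.\src=\ell}\!\!x_r>0\bigr)
\Rightarrow\!\!\bigvee_{r.\src=\ell}\!\!(x_r>0\wedge t_{r.\tgt}>t_\ell)\Bigr).
\]
We call a rule satisfying the last disjunction an \emph{exit} of $\ell$.
Observe that $\fexit$ does not mention $\sigma$.

\paragraph{Combining the steps.} We set
\[
\fjump(\sigma,\sigma',X)\;\equiv\quad\exists T.\;
\fflow(\sigma,\sigma',X)\wedge\fguard(\sigma,\sigma',X)\wedge\fexit(\sigma',X,T).
\]

\begin{example}
Let $r_1$ be a self-loop at $\ell_0$ that has guard $z<n$ and increments $z$.
Let $r_2$ lead from $\ell_0$ to $\ell_1$ with no guard and no update. Take one
process and $n\ge1$, and let $\sigma'$ have the process in $\ell_1$ and $z=n$.
If $\sigma$ has the process in $\ell_0$ and $z=0$, then $X=(n,1)$ and any $T$
with $t_{\ell_0}<t_{\ell_1}$ satisfy the three constraints. The exit of
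$\ell_0$ is $r_2$, and it must be fired last. If instead the process starts in
$\ell_1$, then $X=(n,0)$ satisfies $\fflow$ and $\fguard$. It is rightly
rejected by $\fexit$, because a self-loop is never an exit.
\end{example}

\begin{lemma}\label{lem:sound}
If $\sigma$ is a configuration and $\fjump(\sigma,\sigma',X)$ holds, then there
is a path from $\sigma$ to $\sigma'$ with count $X$.
\end{lemma}

\begin{proof}
Fix $\sigma'$ and a witness $T$, and use induction on $\sum_r x_r$. If $X=0$,
then $\sigma=\sigma'$. Otherwise let $S\neq\emptyset$ be the set of sources of
used rules. Every used rule starts in $S$, so summing $\fflow$ over $S$ gives
\[
\sum_{\ell\in S}\sigma(\ell)\;=\;\sum_{\ell\in S}\sigma'(\ell)
\;+\sum_{r.\tgt\notin S}x_r .
\]
The right-hand side is positive: by $\fexit$, a location of $S$ with the
largest time is populated in $\sigma'$ or has an exit, and this exit must lead
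out of $S$. Hence some used rule has its source populated in $\sigma$.

Among these rules choose $r$ with $t_{r.\tgt}$ least. By $\fguard$, $\sigma$
enables $r$. Fire it, and let $Y=(y_q)_{q\in\Rules}$ be $X$ with $x_r$
decreased by one. It suffices to check the three constraints for
$\sigma+\Delta_r$, $\sigma'$, $Y$, and $T$.
\begin{itemize}
\item $\fflow$ is immediate.
\item $\fguard$: If $y_q>0$, then $\fflow$ gives
$\sigma\preceq\sigma+\Delta_r\preceq\sigma'-\Delta_q$. Both ends satisfy
$q.\varphi$, and so does the middle by~\eqref{eq:convex}.
\item $\fexit$: The only exit that can be lost is $r$. If $r$ was an exit of
$\ell$ and some rule $q$ with source $\ell$ has $y_q>0$, then
$t_{q.\tgt}\ge t_{r.\tgt}>t_\ell$ by the choice of $r$. So $q$ is an exit
of~$\ell$.\qed
\end{itemize}
\end{proof}

\subsubsection*{The formula $\freach$.}
A \emph{jump} is a path whose endpoints and count satisfy $\fjump$. Let
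$K=2|\Rules|$.

\begin{lemma}\label{lem:complete}
Every path can be cut into at most $K$ jumps.
\end{lemma}

\begin{proof}
Let $\sigma_0,r_1,\dots,r_m,\sigma_m$ be a path, where we may assume $m\ge1$.
Cut it just before the first and just after the last occurrence of each rule.
This makes at most $K$ cuts, among them cuts at $\sigma_0$ and $\sigma_m$.
Consider the piece from $\sigma_i$ to $\sigma_j$ between two consecutive cuts,
and let $X$ be its count.
\begin{itemize}
\item $\fflow$ is immediate.
\item $\fguard$: Let $r$ occur in the piece, and let $r_a$ and $r_b$ be its
first and last occurrence in the whole path. There are cuts at $\sigma_{a-1}$
and $\sigma_b$ but none inside the piece, so $a-1\le i$ and $j\le b$. Therefore
\[
\sigma_{a-1}\;\preceq\;\sigma_i\;\preceq\;\sigma_j-\Delta_r
\;\preceq\;\sigma_b-\Delta_r\;=\;\sigma_{b-1}.
\]
Both ends enable $r$. By~\eqref{eq:convex}, $\sigma_i$ and $\sigma_j-\Delta_r$
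satisfy $r.\varphi$.
\item $\fexit$: Let $t_\ell$ be the largest $k\in\{i,\dots,j\}$ with
$\sigma_k(\ell)>0$, or $0$ if there is none. If $\ell$ is the source of a used
rule and $\sigma_j(\ell)=0$, then this $k$ exists and $k<j$. The rule $r_{k+1}$
empties $\ell$, so its source is $\ell$. Its target is populated in
$\sigma_{k+1}$, so it is an exit of $\ell$.\qed
\end{itemize}
\end{proof}

Accordingly, we define $\freach(\sigma,\sigma')$ as
\[
\phi_{\mathit{conf}}(\sigma)\wedge
\exists\sigma_0,\dots,\sigma_K,X_1,\dots,X_K.\;
\Bigl(\sigma_0=\sigma\wedge\sigma_K=\sigma'\wedge
\bigwedge_{i=1}^{K}\fjump(\sigma_{i-1},\sigma_i,X_i)\Bigr).
\]

\begin{theorem}\label{th:main}
From a threshold automaton and its environment one can construct in polynomial
time an existential Presburger formula $\freach$ such that
$\freach(\sigma,\sigma')$ holds iff $\sigma\xrightarrow{*}\sigma'$.
\end{theorem}

\begin{proof}
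If $\freach(\sigma,\sigma')$ holds, apply Lemma~\ref{lem:sound} to the $K$
conjuncts in turn. Conversely, if $\sigma\xrightarrow{*}\sigma'$, apply
Lemma~\ref{lem:complete} and pad with empty jumps ($X_i=0$).

Once denominators are cleared, all atoms are linear constraints with integer
coefficients of polynomial length. The formula $\fjump$ consists of two copies
of the guard of each rule and $O(|\Loc|+|\Gamma|+|\Pi|+|\Rules|)$ further
atoms, and $\freach$ contains $2|\Rules|$ copies of it.\qed
\end{proof}

The truth of existential Presburger sentences with coefficients in binary can
be decided in NP~\cite{GS,Haase}. This gives the bound
of~\cite[Corollary~1]{BEL}.

\begin{corollary}
Reachability and parameterized reachability belong to NP.
\end{corollary}

\begin{proof}
Add to $\freach(\sigma,\sigma')$ the linear constraints stating that $\sigma'$
is a goal and that $\sigma$ is the given initial configuration (respectively,
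that $\sigma$ is initial). Then quantify $\sigma$ and $\sigma'$
existentially.\qed
\end{proof}

\begin{remark}
Both lemmas preserve counts. So with free variables $Z$ and the extra conjunct
$Z=X_1+\dots+X_K$, the formula states that some path from $\sigma$ to $\sigma'$
has count $Z$. This is the refinement proved in the appendix of~\cite{BEL}.
Moreover, the lemmas use only $0\preceq\Delta_r$ and~\eqref{eq:convex}. They
therefore also cover updates in $\Nat^\Gamma$, and guards with $\le$, $>$,
or~$=$.
\end{remark}

\begin{remark}
The number of pieces in~\cite{BEL,Bal} is linear in the number $g$ of distinct
rise and fall guards. Our formula matches this, since it is also correct with
$K=2g+1$. Each of these guards changes its truth value at most once along a
path. Cut before and after the at most $g$ steps at which this happens. The
arguments for $\fflow$ and $\fexit$ apply to any piece. As for $\fguard$, in a
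one-step piece $\sigma_j-\Delta_r=\sigma_i$. In any other piece the guard of a
used rule $r$ holds throughout, and~\eqref{eq:convex} applies to
$\sigma_i\preceq\sigma_j-\Delta_r\preceq\sigma_j$.
\end{remark}

\section{Conclusions}

The reachability relation of a threshold automaton is the $2|\Rules|$-fold
composition of one relation given by three constraints. Every path yields a
solution when it is cut at first and last occurrences, and every solution
yields a path when exits are saved for last. This proves the main theorem
of~\cite{BEL} for all threshold automata, together with its NP corollary and
the polynomial size bound of~\cite{Bal}. We have not revisited the lower bounds
of~\cite{BEL}, nor its results on liveness and synthesis.

\end{document}
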